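\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}

\title{Classification of simple commutative algebras in the linearization of finite vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
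\maketitle

\begin{abstract}
We classify the simple commutative algebras in Snowden's linearizations of the category of vector spaces over a finite field. The list shows that a simple commutative algebra in a semisimple pre-Tannakian category need not be exact.
\end{abstract}

\tableofcontents

\section*{Introduction}

Snowden attached to a finite field $\F$ and a character $\omega$ of $\F^\times$ a semisimple pre-Tannakian category $\C_\omega$ over an algebraically closed field $k$ of characteristic $0$ \cite{Sn1}. Its morphisms are built from $k$-linear combinations of $\F$-linear maps, and its tensor powers grow doubly exponentially. For $\F=\F_2$ it is the category that the theory of oligomorphic groups \cite{HS} assigns to the homeomorphism group of the Cantor set with one of its two measures \cite{Sn2}.

A basic problem about a tensor category is to find its simple algebras and to decide whether they obey Wedderburn's theorem, that is, whether they are exact. In a semisimple category this means that their categories of modules are semisimple. For finite tensor categories, exactness was conjectured by Etingof and Ostrik \cite[Conjecture B.6]{EO} and proved by Coulembier, Stroi\'nski and Zorman \cite{CSZ}. In a pre-Tannakian category, simple commutative algebras play the role of finite homogeneous spaces, and one would like their modules to play the role of representations of the stabilizer. So one asks: \emph{is every simple commutative algebra in a semisimple pre-Tannakian category exact?}

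The known classifications support a positive answer. For Deligne's category $\Rep(S_t)$ they are due to Sciarappa \cite{Sc} when $t$ is transcendental, and to Harman \cite{Ha} and Harman--Kalinov \cite{HK} for all $t\notin\mathbb Z_{\ge0}$. Etingof and Snowden \cite{ES} treated the Delannoy category, which does not come from interpolation. In all these cases every simple commutative algebra is \'etale and comes from a subgroup.

In the other direction, Coulembier and Sherman found a simple commutative ind-algebra in $\Rep(GL_t)$ which has non-flat modules \cite[Proposition 4.6]{CS}. As far as we know, the question has remained open for algebras of finite length, that is, for algebras in the category itself.

\medskip

We show that the answer is negative, and we determine all simple commutative algebras in $\C_\omega$ for every $\F$ and $\omega$.

\medskip

Section 1 recalls the category $\C_\omega$ and defines an algebra $B(R,\chi)$ in it for each finite commutative $\F$-algebra $R$ and each character $\chi$ of $R^\times$ extending $\omega$. Section 2 contains two lemmas, one on subgroups of symmetric groups and one on symmetric tensors.

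\medskip

The classification occupies Section 3. By Theorem \ref{main}, the simple commutative algebras are exactly the algebras of invariants $B(R,\chi)^H$, where $\chi$ is primitive and $H$ is a group of automorphisms of $(R,\chi)$. The algebra determines the triple $(R,\chi,H)$. The main step is to recover the ring $R$, of positive characteristic, from the $n$-fold multiplication of the algebra for large $n$. Here we use subgroups of small index in $S_n$. This technique is applied to simple algebras in \cite{Sc,HK}, where the index is polynomial in $n$; for us it is exponential.

\medskip

Section 4 deals with exactness. By Theorem \ref{exact}, the algebra $B(R,\chi)^H$ is exact if and only if $R$ is reduced. Hence each $\C_\omega$ contains infinitely many simple commutative algebras which are not exact. One of them comes from the dual numbers over $\F_2$ and has length three. Section 5 poses a question about other linearizations.

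\section{The category $\C_\omega$.}

\subsection{Conventions and first facts about simple algebras.}

Throughout, $k$ is an algebraically closed field of characteristic $0$. A \emph{pre-Tannakian category} is a $k$-linear abelian rigid symmetric monoidal category with finite-dimensional Hom spaces, objects of finite length and $\End(\one)=k$. We put $\Gamma(X)=\Hom(\one,X)$.

All algebras are commutative, associative and unital, with multiplication $m$. They are objects of the category, not ind-objects. For morphisms $y\colon X\to A$ and $z\colon Y\to A$ we write $y\cdot z=m\circ(y\otimes z)$. An $A$-linear endomorphism $f$ of a free module $X\otimes A$ has a trace $\Tr_A(f)\in\Gamma(A)$, obtained by taking the partial trace over $X$. It satisfies $\Tr_A(fg)=\Tr_A(gf)$.

\begin{defn}
Let $A$ be an algebra in a semisimple pre-Tannakian category. It is \emph{simple} if it has exactly two ideals. It is \emph{Frobenius} if $\lambda\circ m$ is a perfect pairing for some $\lambda\colon A\to\one$, and \emph{\'etale} if one can take for $\lambda$ the trace of the regular representation. It is \emph{exact} if every $A$-module is projective, that is, if the category of $A$-modules is semisimple.
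\end{defn}

The following facts are standard.

\begin{lemma}\label{basic}
Let $A$ be an algebra in a semisimple pre-Tannakian category.

\textbf{a)} If $A$ is simple and $y\colon X\to A$, $z\colon Y\to A$ are non-zero, then $y\cdot z\neq0$.

\textbf{b)} $A$ is simple if and only if it is Frobenius and $\Gamma(A)=k$. In this case there is a unique $\lambda_A\colon A\to\one$ with $\lambda_A(1)=1$, and $\lambda_A\circ m$ is perfect.

\textbf{c)} A simple algebra is \'etale if and only if $\dim A\ne0$, and then it is exact.

\textbf{d)} If $A$ is simple and $H$ is a finite group of automorphisms of $A$, then $A^H$ is simple.
\end{lemma}

\begin{proof}
\textbf{a)} The image of $y$ generates the unit ideal, so it annihilates no non-zero subobject.

\textbf{b)} If $A$ is simple, then $\Gamma(A)$ is a finite-dimensional domain by a), so it equals $k$. By semisimplicity $\lambda_A$ exists and spans $\Hom(A,\one)$. The kernel of the pairing $\lambda_A\circ m$ is a proper ideal, hence zero. Conversely, a Frobenius form is non-zero on every non-zero ideal $I$. By semisimplicity $\Gamma(I)\neq0$, so $I$ contains the unit if $\Gamma(A)=k$.

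\textbf{c)} The trace of the regular representation is $(\dim A)\lambda_A$, which gives the first claim. The copairing $\gamma\in\Gamma(A\otimes A)$ of $\lambda_A\circ m$ satisfies $m(\gamma)=\dim A$. If this is non-zero, then $\gamma/\dim A$ is a separability idempotent, so every module is a summand of a free module. Free modules are projective because the category is semisimple.

\textbf{d)} If $I$ is a non-zero ideal of $A^H$, then $AI=A$. Averaging over $H$ gives $I=A^H$.
\end{proof}

\subsection{Definition of $\C_\omega$ and the degree of an object.}

Fix a finite field $\F$ and a character $\omega\colon\F^\times\to k^\times$, and put $\omega(0)=0$. The letters $U,V,W,Z$ denote finite-dimensional $\F$-vector spaces.

\begin{defn}
Let $\C^0_\omega$ be the category with objects $[V]$, in which $\Hom([U],[V])$ is the $k$-vector space generated by symbols $[\alpha]$, for $\alpha\in\Hom_\F(U,V)$, subject to the relations
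\[
[a\alpha]=\omega(a)[\alpha]\qquad(a\in\F).
\]
Composition and tensor product are induced by those of linear maps. The category $\C=\C_\omega$ is the Karoubi envelope of the additive envelope of $\C_\omega^0$.
\end{defn}

We use the following result, which rests on work of Kov\'acs \cite{Ko} and Kuhn \cite{Ku}.

\begin{thm}[{\cite[Theorem 1.4]{Sn1}}]
The category $\C$ is semisimple and pre-Tannakian.
\end{thm}

The functor $V\mapsto[V]$ is not additive, but it is symmetric monoidal. Thus $\one=[\F]$ and $[V]^*=[V^*]$. If $R$ is a finite $\F$-algebra, then $[R]$ is an algebra in $\C$, which is Frobenius or \'etale whenever $R$ is. Since the symbol of a zero map vanishes, $[V]\oplus[V']$ is a summand of $[V\oplus V']$. So every object is a summand of a single $[W]$.

For $X\in\C$ put $X(V)=\Hom([V],X)$. By the Yoneda lemma, morphisms $X\to Y$ are the same as natural transformations $X(-)\to Y(-)$. By semisimplicity, $X\mapsto X(V)$ is exact, and every subfunctor of $X(-)$ comes from a subobject, namely the sum of the images of its elements.

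The space $[W](V)$ has a basis indexed by the non-zero linear maps $V\to W$ taken up to scalars. The \emph{support} of an element is the set of such maps which occur in it with non-zero coefficient.

\begin{defn}
The \emph{degree} $\deg X$ is the least $d$ such that $X$ is a summand of a direct sum of copies of $[\F^d]$.
\end{defn}

The degree of a non-zero object is the largest degree of a simple summand.

\subsection{The algebras $B(R,\chi)$.}

A \emph{pair} $(R,\chi)$ consists of a non-zero finite commutative $\F$-algebra $R$ and a character $\chi\colon R^\times\to k^\times$ extending $\omega$. We extend $\chi$ by zero to the non-units. A linear map $x\colon V\to R$ is \emph{unimodular} if its image generates the unit ideal. For $x\colon V\to R$ and $x'\colon V'\to R$, let $x\cdot x'$ be the map $v\otimes v'\mapsto x(v)x'(v')$. It is unimodular if and only if both factors are. We call maps of this form \emph{decomposable}.

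\begin{defn}
The algebra $B(R,\chi)$ is the quotient of $[R]$ by the ideal whose value on $V$ is spanned by the symbols of the non-unimodular maps $V\to R$ and by the elements $[ux]-\chi(u)[x]$ with $u\in R^\times$.
\end{defn}

Write $B=B(R,\chi)$. The group $R^\times$ acts freely on unimodular maps, so $B(V)$ has a basis indexed by the unimodular maps $V\to R$ taken up to units. We define supports in $B(V)$ using this basis. We have $\Gamma(B)=k$, and $[x]\cdot[x']=[x\cdot x']$, and $[ax]=\chi(a)[x]$ for all $a\in R$. The group $\Aut(R,\chi)$ of $\F$-algebra automorphisms preserving $\chi$ acts on $B$. It acts faithfully, since distinct algebra homomorphisms never differ by a unit.

\begin{lemma}\label{degree}
Let $X$ be $[W]$ or $B(R,\chi)$, and let $0\ne y\in X(V)$. The degree of the image of $y$ is the largest rank of a map in the support of $y$.
\end{lemma}

\begin{proof}
The image has degree at most $e$ if and only if $y$ is a sum of morphisms factoring through $[\F^e]$. Such sums are exactly the combinations of symbols of maps of rank at most $e$.
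\end{proof}

\begin{lemma}\label{segre}
\textbf{a)} The product $B(V)\otimes B(V')\to B(V\otimes V')$ takes distinct basis vectors to non-zero multiples of distinct basis vectors. In particular it is injective. Its image $B(V)\cdot B(V')$ consists of the elements supported on decomposable maps.

\textbf{b)} Let $\varphi\colon R\to R'$ be a unimodular linear map between finite $\F$-algebras such that $s\otimes r\mapsto\varphi(sr)$ is decomposable. Then $\varphi$ is a unit times an algebra homomorphism.
\end{lemma}

\begin{proof}
\textbf{a)} Suppose that $x_1\cdot x_1'=u\,x_2\cdot x_2'$, where all maps are unimodular and $u$ is a unit. Choose $r_i,v_i$ with $\sum r_ix_1'(v_i)=1$. Then $x_1=\bigl(u\sum r_ix_2'(v_i)\bigr)x_2$, and the factor is a unit because $x_1$ is unimodular. The same applies to $x_1'$.

\textbf{b)} If $\varphi(sr)=\xi(s)\eta(r)$, then $\varphi(s)\varphi(r)=\xi(s)\eta(1)\xi(1)\eta(r)=\varphi(1)\varphi(sr)$. The left sides generate the unit ideal. So $\varphi(1)$ is a unit and $\varphi(1)^{-1}\varphi$ is multiplicative.
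\end{proof}

Finally, a morphism $f\colon B(R,\chi)\to B(R',\chi')$ in $\C$ is determined by $f([\id_R])=\sum c_i[\varphi_i]$, since $f([x])=\sum c_i[\varphi_i\circ x]$. In such sums we always list each element of the support once. Taking for $x$ the multiplication by $a\in R$, we get
\begin{equation}\label{equiv}
\sum_i c_i\,[\,r\mapsto\varphi_i(ar)\,]=\chi(a)\sum_i c_i[\varphi_i].
\end{equation}

\section{Technical results on permutation groups and tensors.}

The two lemmas of this section are independent of $\C$. They are used only in Proposition \ref{ring}.

\subsection{Subgroups of $S_n$ of exponential index.}

The proof below is Bochert's argument; see \cite[Section 3.3]{DM}.

\begin{lemma}\label{bochert}
Fix positive integers $c$ and $b$. For large $n$, every subgroup $G\subset S_n$ of index at most $c^n$ contains the alternating group of some set of $b$ points.
\end{lemma}

\begin{proof}
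Join two points if they are moved by a common $3$-cycle in $G$. Then $G$ contains the alternating group of each connected component. Suppose that all components have fewer than $b$ points. Choose one point in each, obtaining a set $T$ with $|T|\geq n/b$ which supports no $3$-cycle of $G$.

Let $D\subset T$ be a subset of the largest size which supports no non-trivial element of $G$. Suppose that $|D|<|T|/2$. Then some $1\neq g\in G$ is supported in $T\setminus D$. If $g$ moves the point $i$, then some $1\ne h\in G$ is supported in $D\cup\{i\}$, and $h$ must move $i$. The supports of $g$ and $h$ meet in exactly one point, so their commutator is a $3$-cycle supported in $T$, which is impossible. Hence $|D|\ge n/(2b)$. The index of $G$ is at least $|D|!$, which exceeds $c^n$ for large $n$.
\end{proof}

\subsection{Symmetric tensors with flattenings of small rank.}

Let $t\colon V_1\otimes\dots\otimes V_n\to Z$ be linear. Its \emph{flattening} along a set $I$ of arguments is the induced map
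\[
t_I\colon\bigotimes_{i\in I}V_i\to\Hom\Bigl(\bigotimes_{i\notin I}V_i,\,Z\Bigr).
\]
We call $t$ \emph{concise} if its flattening along each single argument is injective. The next lemma is a variant of standard facts on apolarity, for which see \cite{IK}.

\begin{lemma}\label{apolar}
Let $\dim U=d\geq1$, and let $b$ be sufficiently large in terms of $d$ and $\F$. Let $t\colon U^{\otimes b}\to Z$ be symmetric and concise, with all flattenings of rank at most $d$. Then $U$ has the structure of a commutative unital $\F$-algebra such that $t(u_1,\dots,u_b)=t(u_1\cdots u_b,1,\dots,1)$.
\end{lemma}

\begin{proof}
Regard $t$ as a map on the degree $b$ part of the symmetric algebra $\Sym U$. For $j\le b$ put
\[
I_j(t)=\{f\in\Sym^jU \mid t(f\,\Sym^{b-j}U)=0\}.
\]
This subspace has codimension at most $d$, and $I_1(t)=0$. For $j<b$ we have $f\in I_j(t)$ if and only if $fU\subset I_{j+1}(t)$.

Suppose that there are counterexamples $t_b$ for infinitely many $b$, and fix a non-principal ultrafilter on this set of integers. Each $\Sym^jU$ has finitely many subspaces, so $I_j(t_b)$ takes a constant value $I_j$ for almost all $b$. Then $I=\bigoplus I_j$ is a saturated homogeneous ideal. The quotient $S=(\Sym U)/I$ satisfies $S_1=U$ and $\dim S_j\le d$ for all $j$.

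Therefore $Y=\operatorname{Proj}S$ is the spectrum of an $\F$-algebra $R$ of dimension at most $d$. Since $I$ is saturated, the maps $S_j\to H^0(Y,\mathcal O(j))$ are injective. The line bundle $\mathcal O(1)$ is trivial because $R$ is Artinian, so we obtain injections $S_j\to R$ compatible with multiplication. By dimension, $U=S_1\to R$ is bijective. Under this identification $I_2$ is the kernel of the multiplication $\Sym^2R\to R$.

For almost all $b$ we have $I_2(t_b)=I_2$, and hence $t_b(u_1,u_2,\dots)=t_b(u_1u_2,1,\dots)$. By symmetry we may repeat this with any two arguments. So $t_b$ is not a counterexample.
\end{proof}

\section{Classification of simple commutative algebras in $\C_\omega$.}

\subsection{Construction of simple algebras.}

\begin{defn}
A pair $(R,\chi)$ is \emph{primitive} if $\chi$ is non-trivial on $1+I$ for every non-zero nilpotent ideal $I\subset R$. In this case we also call $\chi$ primitive.
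\end{defn}

If $R$ is reduced, every $\chi$ is primitive in this sense.

\begin{prop}\label{simple}
If $(R,\chi)$ is primitive, then $B=B(R,\chi)$ is a direct factor of the algebra $[R]$, and it is simple.
\end{prop}

\begin{proof}
Write $R=\prod R_i$ with $R_i$ local, and $\chi=\prod\chi_i$. Suppose that $R_i$ is not a field, and let $\kappa$ be its residue field. Then $a\mapsto\chi_i(1+a)$ is an additive character of the $\kappa$-vector space $\soc R_i$, so it factors through a $\kappa$-linear functional. The kernel of this functional is an ideal, and is zero by primitivity. Thus every $R_i$ has a simple socle, so $R$ and $[R]$ are Frobenius.

In the algebra $\bigotimes_i k[R_i]$ of the multiplicative monoid of $R$, consider
\[
e=\bigotimes_i e_i,\qquad e_i=\frac1{|R_i^\times|}\sum_{u\in R_i^\times}\chi_i(u)^{-1}\bigl([u]-[0]\bigr).
\]
This element acts on $\bigotimes_i k[\Hom(V,R_i)]$ and on its quotient $[R](V)$. We have $[u]e=\chi(u)e$ for $u\in R^\times$.

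If $x\colon V\to R$ is not unimodular, then some component $x_i$ takes values in the maximal ideal of $R_i$. We claim that $e_i[x_i]=0$. If $R_i$ is a field, then $x_i=0$ and this is clear. Otherwise $x_i$ and $0$ are fixed by the group $1+\soc R_i$, on which $\chi_i$ is non-trivial.

So the image of $e$ in $\Gamma([R])$ annihilates the kernel of $[R]\to B$. It also maps to $1\in\Gamma(B)$. Hence it is an idempotent and $B\cong e[R]$. A direct factor of a Frobenius algebra is Frobenius, and $\Gamma(B)=k$. Now apply Lemma \ref{basic}b).
\end{proof}

By Lemma \ref{basic}d), the algebra $B^H$ is then simple for every subgroup $H\subset\Aut(R,\chi)$.

\subsection{Embedding a simple algebra in some $B(R,\chi)$.}

In this subsection $A$ is a simple algebra in $\C$, of degree $d$. Fix morphisms $\iota\colon A\to[W]$ and $\pi\colon[W]\to A$ with $\pi\iota=\id$.

\begin{lemma}\label{rank}
Let $z_i\in A(V_i)$ for $1\le i\le n$. If $t$ lies in the support of $\iota(z_1\cdots z_n)$, then all flattenings of $t$ have rank at most $d$.
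\end{lemma}

\begin{proof}
Use duality to move the factors $[V_i]$ with $i\notin I$ to the target. This replaces each symbol $[t]$ by $[t_I]$. Since $A$ is commutative and associative, the resulting morphism factors through $\prod_{i\in I}z_i$, and hence through $A$. Apply Lemma \ref{degree}.
\end{proof}

We first find the ring.

\begin{prop}\label{ring}
There exist a commutative $\F$-algebra $R$ of dimension $d$, an element $y\in A(R)$, an integer $n>3$ and an injective linear map $\tau\colon R\to Z=\Hom(R^{\otimes(n-3)},W)$ such that the support of $\iota(y^n)$ contains the map
\[
r_1\otimes\dots\otimes r_n\mapsto\tau(r_1r_2r_3)(r_4,\dots,r_n).
\]
\end{prop}

\begin{proof}
Let $L\subset A$ be a simple subobject of degree $d$, and let $U=\F^d$. Choose an embedding $j\colon L\to[U]$, and let $y\colon[U]\to L\subset A$ be a retraction of $j$. By Lemma \ref{basic}a) we have $\iota(y^n)\circ j^{\otimes n}\ne0$ for all $n$.

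If $t\colon U^{\otimes n}\to W$ is not concise, then in some argument it factors through a map $\alpha\colon U\to\F^{d-1}$. Since $\deg L=d$ we have $[\alpha]\circ j=0$, and so $[t]\circ j^{\otimes n}=0$. Therefore the support of $\iota(y^n)$ contains a concise map $t$.

The formula
\[
\iota(y^n)=\bigl(\iota\circ m\circ(\pi\otimes\pi)\bigr)\circ\bigl(\iota(y^{n-1})\otimes\iota(y)\bigr)
\]
shows that this support has at most $c^n$ elements, with $c$ independent of $n$. The group $S_n$ permutes the support, because $A$ is commutative. So the stabilizer of the line $\F t$ has index at most $c^n$.

Fix $b>\max(d,4)$ as in Lemma \ref{apolar}, and take $n$ large. By Lemma \ref{bochert}, after permuting the arguments we may assume that the alternating group of the first $b$ arguments preserves $\F t$. This group is perfect, so it fixes $t$. Any list of $b>d$ basis vectors of $U$ contains a repetition, so it is fixed by a transposition. It follows that $t$ is symmetric in its first $b$ arguments.

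By Lemma \ref{rank} we can apply Lemma \ref{apolar} to $t\colon U^{\otimes b}\to\Hom(U^{\otimes(n-b)},W)$. We obtain an algebra structure $R$ on $U$ such that $t$ depends on its first $b$ arguments only through their product. Put $\tau(a)=t(a,1,1,-,\dots,-)$. If $\tau(a)=0$, then
\[
t(a,r_2,\dots,r_n)=t(a,1,1,r_2r_3r_4,r_5,\dots,r_n)=0
\]
for all $r_i$, and $a=0$ by conciseness.
\end{proof}

Fix such $R,y,n,\tau$. Next we construct a morphism out of $A$ by reading off coefficients.

\begin{prop}\label{Lambda}
There exist a character $\chi$ of $R^\times$ extending $\omega$ and a non-zero morphism $\Lambda\colon A\to B=B(R,\chi)$ in $\C$ such that
\begin{equation}\label{dec}
\Lambda(z\cdot z')\in B(V)\cdot B(V')\qquad\text{for all } z\in A(V),\ z'\in A(V').
\end{equation}
\end{prop}

\begin{proof}
For $z\in A(V)$, let $N(z)\in[Z](R\otimes R\otimes V)$ be obtained from $\iota(y\cdot y\cdot z\cdot y^{n-3})$ by moving the last $n-3$ arguments to the target. It is linear in $z$ and natural in $V$. For a linear map $x\colon V\to R$ put
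\[
t_x(r,s,v)=\tau\bigl(rs\,x(v)\bigr).
\]
The assignment $x\mapsto t_x$ is linear and injective.

Let $P$ be the quotient of $[R]$ by the span of the symbols of non-unimodular maps. Let $\sum c_x[t_x]$ be the part of $N(z)$ supported on the maps $t_x$ with $x$ unimodular, and define
\[
\Lambda_0(z)=\sum c_x[x]\in P(V).
\]
By Proposition \ref{ring}, $[\id_R]$ occurs in $\Lambda_0(y)$. So $\Lambda_0\neq0$.

\emph{Naturality.} Let $\alpha\colon V'\to V$ be linear. Precomposition with $\alpha$ takes $t_x$ to $t_{x\alpha}$. We must check that the discarded terms of $N(z)$ contribute nothing to $\Lambda_0(z\circ[\alpha])$. So let $t$ lie in the support of $N(z)$, and suppose that $t\circ(1\otimes1\otimes\alpha)=t_{x'}$ with $x'$ unimodular. We show that $t=t_x$ with $x$ unimodular.

The kernel of the flattening of $t_{x'}$ along the arguments $r,s$ is the kernel of the multiplication $R\otimes R\to R$. It has codimension $d$ and contains the kernel of the corresponding flattening of $t$. By Lemma \ref{rank} the two kernels coincide. Thus $t(r,s,v)=t(1,rs,v)$.

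Now flatten along the arguments $r,v$. For $t_{x'}$ the image is the $d$-dimensional space of the maps $s\mapsto\tau(sa)$, where $a\in R$. The image for $t$ contains this space, so it equals it by Lemma \ref{rank}. Hence $t(1,s,v)=\tau(s\,x(v))$ for a linear map $x\colon V\to R$, and $t=t_x$. Finally $x\alpha=x'$, so $x$ is unimodular. Thus $\Lambda_0$ is a morphism $A\to P$.

\emph{Decomposability.} Suppose that $t_w$ lies in the support of $N(z\cdot z')$, where $w\colon V\otimes V'\to R$ is unimodular. The flattening of $\tau(rs\,w(v,v'))$ along $r,v$ is the composition of the $R$-linear map
\[
\zeta\colon R\otimes V\to\Hom(V',R),\qquad r\otimes v\mapsto r\,w(v,-),
\]
with an injective map. So the image of $\zeta$ has dimension at most $d$ over $\F$.

Write $R=\prod R_i$ with $R_i$ local. Over $R_i$ the matrix of $\zeta$ has an invertible entry, so row and column operations bring it to a block form $\operatorname{diag}(1,\zeta_i')$. The blocks $1$ already contribute $\sum\dim R_i=d$ to the dimension of the image. Hence all $\zeta_i'$ vanish, and the matrix of $\zeta$ is a column times a row. This means that $w$ is decomposable.

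Under the action of $R^\times$, the object $P$ is the direct sum of the $B(R,\chi)$ over all $\chi$ extending $\omega$. Any non-zero component $\Lambda$ of $\Lambda_0$ has the required property.
\end{proof}

The morphism $\Lambda$ need not be multiplicative, but it leads to one that is.

\begin{prop}\label{embed}
The algebra $A$ embeds in $B(R,\chi)$, and the pair $(R,\chi)$ is primitive.
\end{prop}

\begin{proof}
Let $\mathcal L\subset\Hom(A,B)$ be the space of all morphisms satisfying \eqref{dec}. It is non-zero and finite-dimensional. We show that it is a coalgebra.

By Lemma \ref{segre}a), each $\Lambda\in\mathcal L$ gives maps $A(V)\otimes A(V')\to B(V)\otimes B(V')$, natural in $V$ and $V'$. By the Yoneda lemma there is a unique element $\Delta\Lambda=\sum\Lambda_i'\otimes\Lambda_i''$ of $\Hom(A,B)^{\otimes2}$ such that
\[
\Lambda(z\cdot z')=\sum_i\Lambda_i'(z)\cdot\Lambda_i''(z').
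\]
It is symmetric, since $A$ and $B$ are commutative. Choose the $\Lambda_i''$ linearly independent. Then the elements $\Lambda_i''(\pi)\in B(W)$ are linearly independent too.

A map in the support of $\Lambda(z\cdot z'\cdot\pi)$ can be written both as $w_{12}\cdot x_3$ and as $x_1\cdot w_{23}$, where the subscripts indicate the arguments. If $\sum r_lx_3(v_l)=1$, then $w_{12}=x_1\cdot\sum r_lw_{23}(-,v_l)$ is decomposable. Therefore
\[
\sum_i\Lambda_i'(z\cdot z')\cdot\Lambda_i''(\pi)\in\bigl(B(V)\cdot B(V')\bigr)\cdot B(W).
\]
Lemma \ref{segre}a) now gives $\Lambda_i'\in\mathcal L$ for all $i$. By symmetry $\Delta\Lambda\in\mathcal L\otimes\mathcal L$. Coassociativity follows from the associativity of $A$ and $B$ and the same lemma. The counit is $\Lambda\mapsto\Lambda(1)\in\Gamma(B)=k$.

So $\mathcal L^*$ is a non-zero finite-dimensional commutative $k$-algebra, and it has a homomorphism to $k$. This is an element $\theta\in\mathcal L$ with $\Delta\theta=\theta\otimes\theta$ and $\theta(1)=1$, that is, an algebra homomorphism $A\to B$. It is injective because $A$ is simple.

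Suppose that $\chi$ is trivial on $1+I$ for a non-zero nilpotent ideal $I$. Then $\chi$ descends to a character $\bar\chi$ of $(R/I)^\times$, and reduction modulo $I$ gives a homomorphism $B\to B(R/I,\bar\chi)$. So $A$ embeds in an algebra of degree at most $\dim R/I<d$, a contradiction.
\end{proof}

\subsection{Simple subalgebras of full degree.}

\begin{prop}\label{galois}
Let $(R,\chi)$ be primitive, and let $A\subset B=B(R,\chi)$ be a simple subalgebra with $\deg A=\dim R$. Then $A=B^H$ for a subgroup $H\subset\Aut(R,\chi)$.
\end{prop}

\begin{proof}
The pairing $\lambda_B\circ m$ gives an $A$-linear map $B\to A^*$. Its restriction to $A$ is an isomorphism, because $\lambda_B|_A=\lambda_A$. So there is an $A$-linear projection $E\colon B\to A$. View it as an endomorphism of $B$, and write $E([\id_R])=\sum_{i=1}^p c_i[\varphi_i]$.

Let $\dim U=\dim R$. By Lemma \ref{degree} there is an element $y=\sum_{j=1}^q a_j[x_j]$ of $A(U)$ with $x_1\colon U\to R$ bijective. The identity $E(y\cdot[\id_R])=y\cdot E([\id_R])$ reads
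\[
\sum_{i,j}c_ia_j\bigl[\,u\otimes r\mapsto\varphi_i(x_j(u)r)\,\bigr]=\sum_{i,j}c_ia_j\,[x_j\cdot\varphi_i].
\]
By Lemma \ref{segre}a), the support of the right side consists of exactly $pq$ maps, all decomposable. The left side has only $pq$ terms, so each of them belongs to this support. Taking $j=1$, we see that $s\otimes r\mapsto\varphi_i(sr)$ is decomposable for every $i$. By Lemma \ref{segre}b) we may assume that the $\varphi_i$ are distinct algebra endomorphisms $h_i$ of $R$.

Equation \eqref{equiv} now gives $\chi(h_i(a))=\chi(a)$ for all $a\in R$. In particular $\chi(1+a)=1$ for all $a\in\ker h_i$. So $1+\ker h_i$ consists of units, the ideal $\ker h_i$ is nilpotent, and it vanishes by primitivity. Thus $h_i\in\Aut(R,\chi)$ and $E=\sum c_ih_i$. From $E(1)=1$ we get $\sum c_i=1$.

Let $H$ be the group generated by the $h_i$. Then $E$ is the identity on $B^H$, so $B^H\subset A$. Conversely, for $z\in A(V)$ the $A$-linearity of $E$ gives
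\[
\sum_i c_i\,h_i(z)\cdot[h_i]=\sum_i c_i\,z\cdot[h_i].
\]
By Lemma \ref{segre}a) we have $h_i(z)=z$ for all $i$. So $A\subset B^H$.
\end{proof}

\subsection{The classification theorem.}

\begin{thm}\label{main}
For every primitive pair $(R,\chi)$ and every subgroup $H\subset\Aut(R,\chi)$, the algebra $B(R,\chi)^H$ is simple. Every simple commutative algebra in $\C_\omega$ is isomorphic to one of these.

Two triples $(R,\chi,H)$ and $(R',\chi',H')$ give isomorphic algebras if and only if some isomorphism of $\F$-algebras $R\to R'$ carries $\chi$ to $\chi'$ and $H$ to $H'$.
\end{thm}

\begin{proof}
The first two claims follow from Lemma \ref{basic}d) and Propositions \ref{simple}, \ref{embed} and \ref{galois}. Isomorphic triples clearly give isomorphic algebras.

Conversely, put $B=B(R,\chi)$ and $B'=B(R',\chi')$, and let $\theta\colon B^H\to B'^{H'}$ be an isomorphism of algebras. The element $y=|H|^{-1}\sum_{h\in H}[h]$ of $B(R)$ has image $B^H$. By Lemma \ref{degree} we have $\deg B^H=\dim R$, and likewise for the other triple. So $\dim R=\dim R'$, and in $\theta(y)=\sum c_i[\varphi_i]$ we may assume that $\varphi_1$ is bijective.

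Let $\Theta\colon B\to B'$ be averaging over $H$ followed by $\theta$. Then $\Theta([\id_R])=\theta(y)$ and $\Theta(y\cdot[\id_R])=\theta(y)\cdot\theta(y)$. Explicitly,
\begin{equation}\label{uniq}
\frac1{|H|}\sum_{i,h}c_i\bigl[\,s\otimes r\mapsto\varphi_i(h(s)r)\,\bigr]=\sum_{i,j}c_jc_i\,[\varphi_j\cdot\varphi_i].
\end{equation}
The term with $i=1$, $h=1$ on the left cannot cancel. Indeed, suppose that $\varphi_i(h(s)r)=u\varphi_1(sr)$ for a unit $u$. Setting $s=1$ gives $i=1$ and $u=1$, and then $h=1$ because $\varphi_1$ is injective.

So $s\otimes r\mapsto\varphi_1(sr)$ is decomposable, and by Lemma \ref{segre}b) we may assume that $\varphi_1$ is an isomorphism of algebras. Apply \eqref{equiv} to $\Theta$ and a unit $a$. Precomposition with $a$ permutes the basis lines and preserves the line of $[\varphi_1]$, so $\chi'(\varphi_1(a))=\chi(a)$. We may therefore assume that $(R',\chi')=(R,\chi)$ and $\varphi_1=\id_R$.

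In \eqref{uniq}, keep only the terms of the form $[x\cdot\id_R]$. On each side these are exactly the terms with $i=1$. On the left this follows by setting $s=1$, and on the right from Lemma \ref{segre}a). We obtain $y\cdot[\id_R]=\theta(y)\cdot[\id_R]$, so $\theta(y)=y$. Taking images gives $B^{H'}=B^H$. Finally, the stabilizer of $y$ in $\Aut(R,\chi)$ is $H$, so $H'\subset H$. The same argument with $H$ and $H'$ exchanged gives $H=H'$.
\end{proof}

\begin{rem}\label{gor}
Every finite local $\F$-algebra $R$ with simple socle occurs in a primitive pair. This is clear for a field. Otherwise write $R^\times=\kappa^\times\times(1+\mathfrak m)$, where $\kappa$ is the residue field and $\mathfrak m$ the maximal ideal. Extend $\omega$ to the first factor, and extend a non-trivial character of $1+\soc R$ to the second. So the list in Theorem \ref{main} involves all finite local Gorenstein $\F$-algebras.
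\end{rem}

\section{Application: simple algebras which are not exact.}

\subsection{Traces and invariants.}

To pass from $B$ to $B^H$ we adapt an argument from the Galois theory of commutative rings \cite{CHR}.

\begin{lemma}\label{transfer}
Let $B$ be a simple algebra in a semisimple pre-Tannakian category, let $H\subset\Aut(B)$ be a finite subgroup, and let $A=B^H$. Then $\dim B=|H|\dim A$. If some free $B$-module has an endomorphism $f$ with $f^2=0$ and $\Tr_B(f)\ne0$, then the same holds over $A$.
\end{lemma}

\begin{proof}
The surjections $m\circ(1\otimes h)\colon B\otimes B\to B$, for $h\in H$, are distinct and all restrict to the identity on the first factor. So their kernels are distinct maximal ideals. By the Chinese remainder theorem and semisimplicity, there is $\gamma\in\Gamma(B\otimes B)$ with $m(1\otimes h)\gamma=\delta_{h,1}$. Write $\gamma=\gamma'\otimes\gamma''$ symbolically, and let $T=\sum_{h\in H}h\colon B\to A$. Define $A$-linear maps
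\[
\sigma\colon B\to B\otimes A,\quad b\mapsto\gamma'\otimes T(\gamma''b),\qquad\quad \mu\colon B\otimes A\to B,\quad b\otimes a\mapsto ba.
\]
Then $\mu\sigma=\id_B$ and $\Tr_A(\sigma\mu)=T(\gamma''\gamma')=|H|$. Taking categorical traces of $\mu\sigma$ and $\sigma\mu$ gives $\dim B=|H|\dim A$.

If $f$ acts on $X\otimes B$, then $(1\otimes\sigma)f(1\otimes\mu)$ acts on the free $A$-module $(X\otimes B)\otimes A$. Its square is zero. Taking the partial trace over $X$ first, we find that its trace is $|H|\Tr_B(f)\ne0$.
\end{proof}

\subsection{The criterion for exactness.}

\begin{thm}\label{exact}
Let $A=B(R,\chi)^H$ be as in Theorem \ref{main}. The following are equivalent:

\textbf{a)} $R$ is reduced;

\textbf{b)} $A$ is \'etale;

\textbf{c)} $A$ is exact;

\textbf{d)} there exist a pre-Tannakian category $\mathcal D$, a $k$-linear symmetric monoidal functor $\Phi\colon\C_\omega\to\mathcal D$ and an algebra homomorphism $\Phi(A)\to\one$.

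In particular, the semisimple pre-Tannakian category $\C_\omega$ contains infinitely many pairwise non-isomorphic simple commutative algebras which are not exact.
\end{thm}

\begin{proof}
Put $B=B(R,\chi)$. If $R$ is reduced, then it is \'etale over $\F$. So $[R]$ is \'etale, and so is its direct factor $B$. By Lemmas \ref{basic}c) and \ref{transfer} we have $\dim A=\dim B/|H|\ne0$, and $A$ is \'etale. Thus a) implies b), and b) implies c) by Lemma \ref{basic}c).

If c) holds, then every $A$-module is a summand of a free module, hence rigid. So the category $\mathcal D$ of $A$-modules is pre-Tannakian. The free module functor and the multiplication $A\otimes A\to A$ give d).

Now suppose that $R$ is not reduced. A minimal non-zero nilpotent ideal has square zero, so by primitivity there is $a\in R$ with $a^2=0$ and $\chi(1+a)\ne1$. A matrix $g\in\operatorname{Mat}_2(R)$ defines an $[R]$-linear endomorphism $[g]$ of $[\F^2]\otimes[R]$, and hence a $B$-linear endomorphism of $[\F^2]\otimes B$. Since $V\mapsto[V]$ is symmetric monoidal, we have $[g][g']=[gg']$ and $\Tr_B[g]=\chi(\operatorname{tr}g)$. Put
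\[
g_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad g_1=\begin{pmatrix}1&0\\0&a\end{pmatrix},\qquad f=[g_1]-[g_0].
\]
All four products $g_ig_j$ equal $g_0$. Therefore
\[
f^2=0,\qquad \Tr_B(f)=\chi(1+a)-1\neq0.
\]
By Lemma \ref{transfer}, some free $A$-module also has a square-zero endomorphism with non-zero trace. If d) held, base change along $\Phi(A)\to\one$ would produce such an endomorphism in $\mathcal D$. This is impossible: in a pre-Tannakian category traces are additive in short exact sequences, so nilpotent endomorphisms have trace zero \cite[Section 3]{De}. Thus d) implies a).

For the last claim, take $R=\F[\varepsilon]/(\varepsilon^n)$ with $n\ge2$, and use Remark \ref{gor} and Theorem \ref{main}.
\end{proof}

\begin{ex}
Let $\F=\F_2$, $R=\F_2[\varepsilon]/(\varepsilon^2)$ and $\chi(1+\varepsilon)=-1$. Then $B=B(R,\chi)$ is the factor of $[R]$ cut out by the idempotent $\frac12([1]-[1+\varepsilon])$. It is simple and not exact.

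Record a map $x\colon R\to R$ as the pair $(x(1),x(\varepsilon))$. Then $B(R)$ has the basis
\[
(1,0),\quad(1,\varepsilon),\quad(1,1),\quad(0,1),\quad(1,1+\varepsilon),\quad(\varepsilon,1+\varepsilon).
\]
Precomposition with $1+\varepsilon$ fixes the first vector, negates the second, and swaps the others in pairs. Its $(-1)$-eigenspace is $\End(B)$, which therefore has dimension $3$. So $B$ is a sum of three pairwise non-isomorphic simple objects.
\end{ex}

\begin{rem}
By \cite{Sn2}, this example lives in the semisimple category of an oligomorphic group. So the theorem of \cite{ES}, that simple commutative algebras in the Delannoy category come from transitive sets, does not extend to all such categories.
\end{rem}

\section{A question concerning other linearizations.}

The construction of \cite{Sn1} applies to any semisimple pre-Tannakian category $\mathcal E$ over $\F$. The resulting semisimple category contains $\C_\omega$ as a full tensor subcategory closed under summands. So the algebras of Theorem \ref{exact} with $R$ non-reduced remain simple and non-exact in it. Our proof of the classification, however, uses the linear algebra of ordinary vector spaces, and we do not know the answer to the following question.

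\begin{question}
Is every simple commutative algebra in the linearization of $\mathcal E$ the algebra of invariants of a finite group acting on a quotient of $[R]$, for some commutative algebra $R$ in $\mathcal E$?
\end{question}

\end{document}
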